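\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Scholium}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Two-sided Cwikel--Solomyak estimates]{Two-sided Cwikel--Solomyak estimates for sign-indefinite potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary complex distribution $f$ on $\R^d,$ we compute the $\mathcal{L}_{1,\infty}$ quasi-norm of $(1-\Delta)^{-\frac d4}M_f(1-\Delta)^{-\frac d4}$ up to equivalence. We also find all integrable $f$ for which this operator obeys Weyl's law. The first result extends to all orders $0<s\leq\frac d2$ and all ideals $\mathcal{L}_{p,q},$ $p<\infty.$ It rests on a localisation theorem: for a real potential of arbitrary sign, the bound states of $(-\Delta)^s-V$ are counted, up to constants, by disjoint annuli each of which carries a bound state.
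\end{abstract}

\maketitle

\section{Introduction}

Let $0<s\leq\frac d2$ and let $M_f$ be the multiplication by a function or a distribution $f$ on $\R^d.$ Through the Birman--Schwinger principle, the operator
$$T_f=(1-\Delta)^{-\frac s2}M_f(1-\Delta)^{-\frac s2}$$
governs the bound states created by the potential $f.$ In the \emph{critical} case $s=\frac d2,$ it is also the operator in Connes' integration formula. The question of when such products lie in a weak Schatten class goes back to Simon (see Chapter 4 in \cite{Simon}). For $s<\frac d2,$ the theorem of Cwikel \cite{Cwikel} gives
\begin{equation}\label{cwikel}
\|T_f\|_{\frac d{2s},\infty}\leq c_{d,s}\|f\|_{\frac d{2s}}.
\end{equation}
This fails in the critical case. Building on the work of Solomyak \cite{Sol94,Sol95} and Shargorodsky \cite{Shar}, Sukochev and Zanin \cite{SZ} found the following substitute:
\begin{equation}\label{sz}
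\|T_f\|_{1,\infty}\leq c_d\Big(\|f\|_{L\log L}+\int_{\R^d}|f(x)|\log(1+|x|)dx\Big),\quad s=\frac d2.
\end{equation}
They also showed that no rearrangement invariant norm can replace the right hand side. Estimates of $L\log L$ type, and the resulting Weyl laws, have since been obtained for singular measures \cite{Roz}, matrix potentials \cite{Ponge} and quantum tori \cite{LZ}.

These conditions are only sufficient, and they depend only on $|f|.$ No condition on $|f|$ can settle the question. Indeed, \emph{every} integrable function, even one for which the critical operator is unbounded, admits a change of signs after which $T_f\in\mathcal{L}_{1,\infty}$ (see Appendix \ref{sign section}). Cancellation was taken into account by Maz'ya and Verbitsky \cite{MV1,MV2}, who characterised the boundedness of $T_f$ for $s=1$ and $s=\frac12.$ Schatten class criteria for related indefinite forms appear in \cite{JP} and, on the half-line, in \cite{AJPR}. As far as we know, there has been no such criterion for the critical operator.

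We give one for all distributions. By an \emph{annulus} we mean a set
$$A=\{x\in\R^d:\ r\leq|x-a|<R\},\quad 0\leq r<R<\infty,$$
so that balls are annuli. For $K\geq1,$ we write $KA=\{r/K\leq|x-a|<KR\}.$ Set $[v]=\|(-\Delta)^{\frac s2}v\|_2$ and let
$$\|f\|_A=\sup\big\{|\langle f,v\rangle|:\ v\in C_c^\infty(A),\ [v]\leq1\big\}$$
be the usual negative Sobolev norm of $f$ on $A.$ For $K\geq2,$ set
$$\tau_f(A,K)=\kappa(R,K)^{\frac12}\|f\|_A,\quad \kappa(R,K)=\int_R^{KR}t^{2s-d}\,\frac{dt}t.$$
In the critical case, this is simply $\tau_f(A,K)=(\log K)^{\frac12}\|f\|_A.$ For $n\geq1,$ set
$$\beta_f(n)=\sup\ \min_{1\leq j\leq n}\tau_f(A_j,K_j).$$
The supremum is over all families for which the annuli $K_1A_1,\dots,K_nA_n$ are pairwise disjoint and have outer radii at most $1.$

\begin{thm}\label{critical thm} Let $d\in\mathbb{N}$ and $s=\frac d2.$ For every complex distribution $f$ on $\R^d,$
$$c_d^{-1}\sup_{n\geq1}n\beta_f(n)\leq\Big\|(1-\Delta)^{-\frac d4}M_f(1-\Delta)^{-\frac d4}\Big\|_{1,\infty}\leq c_d\sup_{n\geq1}n\beta_f(n).$$
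\end{thm}

Here the quasi-norm of an unbounded operator is infinite. Theorem \ref{critical thm} is a special case of the following estimate for singular values.

\begin{thm}\label{singular thm} Let $0<s\leq\frac d2$ and let $f$ be a complex distribution on $\R^d.$
\begin{enumerate}[{\rm (i)}]
\item If $T_f$ is bounded, then $\beta_f(n)\leq c_{d,s}\,\mu(n-1,T_f)$ for all $n\geq1.$
\item If $\sum_{k\geq0}\beta_f(2^k)<\infty,$ then $T_f$ is compact and
$$\mu\big(c_{d,s}(n-1),T_f\big)\leq c_{d,s}\sum_{k\geq0}\beta_f(2^kn),\quad n\geq1.$$
\end{enumerate}
Consequently, $\|T_f\|_{p,q}\approx\|\beta_f\|_{l_{p,q}}$ for all $0<p<\infty$ and $0<q\leq\infty.$
\end{thm}

Both \eqref{cwikel} and \eqref{sz} follow in a few lines (see Appendix \ref{classical section}). Our next result describes the exact range of Weyl's law among integrable functions. Let $\varpi=(2\pi)^{-d}{\rm Vol}(\mathbb{B}^d)$ and $f^{(M)}=f\chi_{\{x:\ |f(x)|+|x|>M\}}.$

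\begin{thm}\label{weyl thm} Let $s=\frac d2$ and let $f\in L_1(\R^d)$ be complex-valued. The following conditions are equivalent.
\begin{enumerate}[{\rm (i)}]
\item $T_f$ is bounded and $n\mu(n,T_f)\to\varpi\|f\|_1$ as $n\to\infty.$
\item $\beta_f(1)<\infty$ and $\lim_{M\to\infty}\limsup_{n\to\infty}n\beta_{f^{(M)}}(n)=0.$
\end{enumerate}
If they hold, then $\varphi(T_f)=\varpi\int f$ for every continuous normalised trace $\varphi$ on $\mathcal{L}_{1,\infty}.$ If, in addition, $f$ is real, then $n\mu(n,(T_f)_\pm)\to\varpi\int f_\pm.$
\end{thm}

Behind these results is a theorem which treats the positive and negative spectra separately. Let $\Omega\subset\R^d$ be open and let $V\in L_{1,{\rm loc}}(\Omega)+W^{-s,2}_{\rm loc}(\Omega)$ be real. Denote by $N(V)$ the supremum of the dimensions of subspaces of $C_c^\infty(\Omega)$ on which
\begin{equation}\label{negative}
[u]^2<\langle V,|u|^2\rangle,\quad u\neq0.
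\end{equation}
When $(-\Delta)^s-V$ is defined by the closure of its quadratic form, $N(V)$ is the number of its bound states. Say that an annulus $A$ is \emph{binding} for $V$ if \eqref{negative} holds for some $u\in C_c^\infty(A\cap\Omega).$ Let $P(V)$ be the supremum of the cardinalities of families of pairwise disjoint binding annuli.

\begin{thm}\label{bound state thm} Let $0<s\leq\frac d2$ and let $\Omega$ and $V$ be as above.
\begin{enumerate}[{\rm (i)}]
\item We have
$$P(\tfrac12V)\leq N(V)\leq c_{d,s}P(c_{d,s}V).$$
\item Let $s=1$ and let $\mathbf{a}\in L_{2,{\rm loc}}(\R^d,\R^d).$ Define $N$ and $P$ with $\|(\nabla-i\mathbf{a})u\|_2$ in place of $[u].$ Then
$$P(V)\leq N(V)\leq c_d\,\epsilon^{-\frac d2}P((1+\epsilon)V),\quad 0<\epsilon\leq1.$$
\end{enumerate}
\end{thm}

The constants do not depend on the domain, the potential or the magnetic field, and no regularity of these data is assumed beyond what is stated. For $V\geq0,$ the counting of bound states by disjoint cubes is due to Fefferman and Phong \cite{Fef} and to Kerman and Sawyer \cite{KS}. Disjoint annuli were used for \emph{lower} bounds on $N(V)$ by Grigor'yan, Netrusov and Yau \cite{GNY}, and a lower bound for indefinite $V$ is proved in \cite{GNS}. On graphs, a related comparison of eigenvalues with disjointly supported functions appears in \cite{LOT}. The substance of Theorem \ref{bound state thm} is the upper bound for indefinite $V.$

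Deciding whether an annulus is binding is still a problem about one ground state. When both signs of the coupling are counted, the test becomes explicit. Let $\dot\beta_V$ be defined as $\beta_V,$ but with no restriction on the radii.

\begin{cor}\label{coupling cor} Let $\Omega=\R^d,$ let $V$ be as above and let $0<p<\infty.$ We have $N(\alpha V)+N(-\alpha V)=O(\alpha^p)$ as $\alpha\to\infty$ if and only if $\dot\beta_V(n)=O(n^{-\frac1p})$ as $n\to\infty.$
\end{cor}

The special case $d=2,$ $s=p=1,$ $V\geq0$ is the problem of semiclassical growth discussed in \cite{BL,LS2}, which was solved for radial potentials in \cite{LS1}. We do not treat the orders $s>\frac d2.$

\subsection{Strategy of the proof}

In \cite{Sol94,SZ}, one approximates $u$ by piecewise polynomials in $L_2(f\,dx).$ This requires $f\geq0.$ We use only the identity
$$\langle V,|u|^2\rangle=\sum_j\langle V,|\phi_ju|^2\rangle,\quad\sum_j\phi_j^2=1,$$
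which underlies the IMS formula \cite{CFKS} and is insensitive to signs. If there are at most $n$ disjoint binding annuli, then some $2n$ points meet a fixed dilate of \emph{every} binding annulus. The complement of these points consists of $O(n)$ Whitney balls and of long annular necks, none of which is binding. We choose the $\phi_j$ to be constant on the necks. The localisation error then lives on $O(n)$ balls, where $O(n)$ linear conditions control it. This gives Theorem \ref{bound state thm}.

To pass to the explicit quantities $\tau_f,$ we apply the same piercing argument at every level $\beta_f(2^kn)$ and collect all the points in a single measure, in the spirit of majorising measures. This measure splits the dyadic tree into subtrees of bounded width. On each of them, the one-dimensional Hardy inequality is enough.

Several ingredients are borrowed. The count of Whitney balls is the one familiar from well-separated pair decompositions \cite{CK}. Adding a variable to make the energy local was used for indefinite potentials in \cite{MV2}. We also use Bony's decomposition of a product \cite{Bony}, smooth atoms \cite{FJ}, and the separation of the radial part from \cite{Sol94,BL}.

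\section{Preliminaries}

Throughout, $0<s\leq\frac d2.$ Constants $C$ depend only on $d$ and $s,$ and constants $C_K$ also on $K.$ They may change from line to line. The pairing $\langle f,v\rangle$ is bilinear.

\subsection{Trace ideals}

For a bounded operator $T$ and $t\geq0,$ set
$$\mu(t,T)=\inf\{\|T-S\|_\infty:\ {\rm rank}(S)\leq t\}.$$
We have $\mu(t+t',S+T)\leq\mu(t,S)+\mu(t',T)$ and $\mu(t+t',ST)\leq\mu(t,S)\mu(t',T).$ The quasi-norm $\|T\|_{p,q}$ of $\mathcal{L}_{p,q}$ is the Lorentz quasi-norm of $(\mu(n,T))_{n\geq0}.$ In particular, $\|T\|_{p,\infty}=\sup_n(n+1)^{\frac1p}\mu(n,T).$

Let $\|u\|_{W^{s,2}}=\|(1-\Delta)^{\frac s2}u\|_2.$ We say that $T_f$ is bounded if the form $\langle f,u\bar v\rangle$ on $C_c^\infty(\R^d)$ is bounded in this norm. In that case, $T_f$ is defined by
$$\big(T_f(1-\Delta)^{\frac s2}u,(1-\Delta)^{\frac s2}v\big)_{L_2}=\langle f,u\bar v\rangle.$$

\subsection{Sobolev spaces}

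If $u$ is supported in a ball of radius $R,$ then $\|u\|_2\leq CR^s[u]$ (Friedrichs' inequality).

\begin{fact}\label{disjoint fact} If finitely many $u_j\in C_c^\infty(\R^d)$ have disjoint supports, then $[\sum_ju_j]^2\leq2\sum_j[u_j]^2.$
\end{fact}
\begin{proof} For integer $s,$ the summands are orthogonal. Otherwise, with $k=\lfloor s\rfloor,$
$$[u]^2=c_{d,s}\iint\frac{|\nabla^ku(x)-\nabla^ku(y)|^2}{|x-y|^{d+2(s-k)}}dxdy.$$
At most two of the $u_j$ contribute to the numerator at any given pair $(x,y).$
\end{proof}

\subsection{A local energy}

Set $m=\lceil s\rceil.$ If $s$ is an integer, let $D=d$ and $w=1.$ Otherwise, let $D=d+1,$ identify $\R^d$ with $\R^d\times\{0\},$ and let
$$w(x,y)=|y|^\gamma,\quad\gamma=2(m-s)-1\in(-1,1).$$
In both cases, set
$$\E(U)=\int_{\R^D}|\nabla^mU|^2w.$$
In polar coordinates $z=\rho\theta,$ we have
\begin{equation}\label{polar}
|z|^{-2m}w(z)dz=\rho^{d-2s}\,\frac{d\rho}\rho\,w(\theta)d\theta.
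\end{equation}
In the critical case, $D=2m$ and $w=1.$ Since $w$ is an $A_2$ weight, every ball $B\subset\R^D$ of radius $r$ admits the Poincar\'e inequality (see \cite{FKS})
\begin{equation}\label{poincare}
\int_B|U|^2w\leq Cr^2\int_B|\nabla U|^2w\quad\mbox{whenever}\quad\int_BUw=0.
\end{equation}
For an annulus $A\subset\R^d,$ let $A^*\subset\R^D$ be the annulus with the same centre and radii.

\begin{lem}\label{extension lemma}
{\rm (i)} We have $[U|_{\R^d}]^2\leq C\E(U)$ for all $U\in C_c^\infty(\R^D).$

{\rm (ii)} For every annulus $A,$ there is a linear map $u\mapsto U$ from $C_c^\infty(A)$ to $C_c^\infty(3A^*)$ such that $U|_{\R^d}=u$ and $\E(U)\leq C[u]^2.$ Moreover, $U$ vanishes near every point of $\R^d\setminus\supp u.$
\end{lem}
\begin{proof} Only non-integer $s$ needs a proof. After the Fourier transform in $x,$
$$\E(U)\approx\sum_{k=0}^m\iint|\xi|^{2(m-k)}|\partial_y^k\hat U(\xi,y)|^2|y|^\gamma dyd\xi.$$
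Since $\gamma<1,$ we have $|G(0)|^2\leq C\int_0^1(|G|^2+|G'|^2)y^\gamma dy.$ Take $G(y)=\hat U(\xi,y/|\xi|),$ multiply by $|\xi|^{2s}$ and integrate. As $2s+1+\gamma=2m,$ this gives (i).

For (ii), let $A$ be centred at $0.$ Fix $\psi\in C_c^\infty(\mathbb{B}^d)$ with $\int\psi=1$ and set
$$U_0(x,y)=\int u(x-yx')\psi(x')dx'.$$
Then $\hat U_0(\xi,y)=\hat u(\xi)\hat\psi(y\xi).$ Since $\gamma>-1,$ scaling in $y$ gives $\E(U_0)\leq C[u]^2.$ The function $U_0$ vanishes where $|y|<{\rm dist}(x,\supp u).$ Hence, on the part of its support where $2R\leq|z|\leq3R,$ we have $|y|\geq\frac R2$ and
$$|\nabla^kU_0|\leq CR^{-d-k}\|u\|_1\leq CR^{s-\frac d2-k}[u],\quad k\leq m.$$
By \eqref{polar}, we may take $U(z)=\chi(z/R)U_0(z),$ where $\chi\in C_c^\infty(\{|z|<3\})$ equals $1$ for $|z|\leq2.$
\end{proof}

\begin{fact}\label{cutoff fact} For $R>0$ and $K\geq2,$ there is $\eta_{R,K}\in C_c^\infty(\{|x|<KR\})$ with values in $[0,1],$ equal to $1$ near $\{|x|\leq R\},$ such that
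$$[\eta_{R,K}]^2+[\eta_{R,K}^2]^2\leq C\kappa(R,K)^{-1}.$$
\end{fact}
\begin{proof} Fix a smooth $\vartheta:\R\to[0,1]$ equal to $1$ on $(-\infty,\frac13]$ and to $0$ on $[\frac23,\infty).$ Let $L=\log K$ if $s=\frac d2,$ and $L=\log2$ otherwise. The $m$-th derivatives of $\vartheta(L^{-1}\log(|z|/R))$ and of its square are bounded by $CL^{-1}|z|^{-m}$ and vanish unless $R<|z|<e^LR.$ Now apply \eqref{polar} and Lemma \ref{extension lemma}(i).
\end{proof}

\subsection{The discrete Hardy inequality}

We use Muckenhoupt's criterion \cite{Muck} in the following form. For non-negative sequences $\rho,\nu,x$ indexed by $\mathbb{Z}_+,$
\begin{equation}\label{hardy}
\sum_h\nu_h\Big(\sum_{i\leq h}\rho_i^{\frac12}x_i\Big)^2\leq4\sup_h\Big(\sum_{i\leq h}\rho_i\cdot\sum_{i\geq h}\nu_i\Big)\sum_ix_i^2.
\end{equation}

\section{Two theorems on coverings}

The first theorem is a Vitali-type selection argument for annuli.

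\begin{thm}\label{piercing thm} Let $\mathcal{F}$ be a family of annuli which does not contain $n+1$ pairwise disjoint members. There is a set $X\subset\R^d$ such that $|X|\leq2n$ and $X\cap5A\neq\varnothing$ for every $A\in\mathcal{F}.$
\end{thm}
\begin{proof} We use induction on $n,$ the case of an empty family being trivial. It suffices to find at most two points such that the members $A$ for which $5A$ misses these points include no $n$ pairwise disjoint ones. Let $R_0$ be the infimum of the outer radii.

{\bf Case 1:} Let $R_0=0.$ Choose $A_k\in\mathcal{F}$ with outer radii tending to $0.$ Their centres are bounded, since otherwise infinitely many $A_k$ would be disjoint. So we may assume that the centres converge to a point $x.$ An annulus $A$ with $x\notin5A$ is at a positive distance from $x.$ Hence, every finite disjoint family of such annuli can be enlarged by some $A_k,$ and the point $x$ suffices.

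{\bf Case 2:} Let $R_0>0.$ Choose $A\in\mathcal{F}$ with centre $a$ and outer radius $R\leq2R_0,$ and set $x_\pm=a\pm Re_1.$ Suppose that a member $A'=\{r'\leq|x-a'|<R'\}$ meets $A$ at a point $y.$ Then $|x_\pm-a'|\leq2R+|y-a'|<5R'$ and
$$|x_+-a'|^2+|x_--a'|^2=2R^2+2|a-a'|^2\geq|y-a'|^2\geq r'^2.$$
Thus $5A'$ contains $x_+$ or $x_-.$ All the remaining members are disjoint from $A,$ so the points $x_\pm$ suffice.
\end{proof}

In the next theorem, it is essential that the number of balls does not depend on the mutual distances between the points of $X.$

\begin{thm}\label{partition thm} Let $X\subset\R^d$ be finite and non-empty, and let $K\geq2.$ There are at most $C_K|X|$ balls $B_i\subset\R^D$ of radii $r_i,$ covering each point at most $C_K$ times, and a locally finite family of real smooth functions $\phi_j$ on $\R^D\setminus X$ such that
\begin{enumerate}[{\rm (i)}]
\item $\sum_j\phi_j^2=1;$
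\item $\sum_j|\nabla^k\phi_j|^2\leq C_K\sum_ir_i^{-2k}\chi_{B_i}$ for $1\leq k\leq m;$
\item every compact subset of $(\R^d\setminus X)\cap\supp\phi_j$ lies in an annulus $A$ with $KA\cap X=\varnothing.$
\end{enumerate}
\end{thm}
\begin{proof} Set $\delta(z)={\rm dist}(z,X)$ and $L=5K.$ Call $z\in\R^D\setminus X$ \emph{thick} if the ball $B(z,L\delta(z))$ contains points $x,x'\in X$ with $|x-x'|>\delta(z)/L.$

{\bf Step 1: the balls.} Choose maximal $2^k$-separated subsets $Y_k\subset X,$ $k\in\mathbb{Z},$ with $Y_{k+1}\subset Y_k.$ For $y\in X,$ let $k(y)=\sup\{k:\ y\in Y_k\}.$

Let $z$ be thick, let $x,x'$ be as above, and choose $k$ with $\frac{\delta(z)}{4L}<2^k\leq\frac{\delta(z)}{2L}.$ Take $y,y'\in Y_k$ within distance $2^k$ of $x,x',$ respectively. These points are distinct and lie in $B(z,2L\delta(z)).$ Suppose that $k(y)\leq k(y').$ Then both belong to $Y_{k(y)},$ so $2^k\leq2^{k(y)}\leq|y-y'|.$ We have found $y\in X$ such that
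\begin{equation}\label{charge}
|z-y|<2L\delta(z),\quad \frac{\delta(z)}{4L}<2^{k(y)}<4L\delta(z).
\end{equation}

Consider families of thick points $z_i$ for which the balls $\frac15B_i$ are pairwise disjoint, where $B_i=B(z_i,r_i)$ and $r_i=\frac{\delta(z_i)}{20K}.$ By a comparison of volumes, a given $y$ satisfies \eqref{charge} for at most $C_K$ of the $z_i.$ So each such family has at most $C_K|X|$ members. Fix a maximal one. Since $\delta$ is $1$-Lipschitz, the balls $\frac35B_i$ cover all thick points, and intersecting balls $B_i$ have comparable radii. In particular, their overlap is bounded.

{\bf Step 2: the functions.} Choose real $\theta_i\in C_c^\infty(B_i),$ $i\geq1,$ equal to $\frac\pi2$ on $\frac45B_i,$ with $|\nabla^k\theta_i|\leq Cr_i^{-k}$ for $k\leq m.$ Set
$$\psi_i=\sin\theta_i\prod_{l<i}\cos\theta_l,\quad\psi_0=\prod_l\cos\theta_l,$$
so that $\sum_{i\geq0}\psi_i^2=1.$ Let $O$ be the complement of $X\cup\bigcup_i\overline{\frac35B_i}.$ The support of $\psi_0$ in $\R^D\setminus X$ lies in $O.$ Our family $(\phi_j)$ consists of the $\psi_i,$ $i\geq1,$ and of the functions $\psi_0\chi_G,$ where $G$ runs over the components of $O.$ It is smooth and locally finite, and satisfies (i) and (ii). For $\psi_i,$ assertion (iii) holds with $A=B_i\cap\R^d,$ because $(K+1)r_i<\delta(z_i).$

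{\bf Step 3: the necks.} Let $G$ be a component of $O.$ Fix $z_0\in G$ and a nearest point $x_0\in X.$ Since $z_0$ is not thick, each $x\in X$ satisfies
$$|x-x_0|\leq\delta(z_0)/L\quad\mbox{or}\quad|x-x_0|\geq(L-1)\delta(z_0).$$
Let $r\geq0$ be the largest distance of the first kind. Let $R$ be the smallest distance of the second kind ($R=\infty$ if there is none). Then $5Kr\leq|z_0-x_0|\leq\frac R{4K}.$

If $r>0$ and $|z-x_0|=Kr,$ then $\frac{Kr}2\leq\delta(z)\leq Kr.$ The point $x_0$ and a point of $X$ at distance $r$ from it show that $z$ is thick. If $R<\infty$ and $|z-x_0|=\frac RK,$ then $\frac R{2K}\leq\delta(z)\leq\frac RK.$ The point $x_0$ and a point of $X$ at distance $R$ from it again show that $z$ is thick. As $G$ is connected and contains no thick points and no points of $X,$
$$G\subset\{Kr<|z-x_0|<R/K\}.$$
Since $X$ misses $\{r<|x-x_0|<R\},$ assertion (iii) follows.
\end{proof}

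\section{Proof of Theorem \ref{bound state thm}}

We shall later need a slightly stronger upper bound. For $K\geq1,$ define $P_K(V)$ as $P(V),$ but require the dilates $KA$ of the binding annuli to be disjoint.

\begin{prop}\label{dilate prop} For every $K\geq1,$ there is $\Lambda=\Lambda(d,s,K)\geq1$ such that $N(V)\leq C_KP_K(\Lambda V).$
\end{prop}
\begin{proof} The constant $\Lambda\geq1$ is chosen at the end. Suppose that $n=P_K(\Lambda V)<\infty.$ If $n=0,$ then no ball is binding and $N(V)=0.$ Otherwise, apply Theorem \ref{piercing thm} to the dilates $KA$ of the annuli binding for $\Lambda V.$ We obtain a set $X$ with $1\leq|X|\leq2n$ such that
\begin{equation}\label{stable}
\Lambda\langle V,|v|^2\rangle\leq[v]^2\quad\mbox{whenever}\quad v\in C_c^\infty(A\cap\Omega),\quad 5KA\cap X=\varnothing.
\end{equation}

Let $E\subset C_c^\infty(\Omega)$ be a finite-dimensional space on which \eqref{negative} holds. We may assume that its elements vanish near $X.$ Indeed, let $\eta=\sum_{x\in X}\eta_{\rho^2,1/\rho}(\cdot-x).$ By Scholium \ref{cutoff fact}, as $\rho\to0,$ the functions $\eta$ and $\eta^2$ tend to $0$ in $W^{s,2}$ and boundedly almost everywhere. By the assumption on $V,$ both sides of \eqref{negative} for $(1-\eta)u$ converge to those for $u.$ The convergence is uniform on the unit sphere of $E.$ So, for small $\rho,$ we may replace $E$ with the space $(1-\eta)E$ of the same dimension.

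Take $B_i$ and $\phi_j$ from Theorem \ref{partition thm}, applied with $5K$ in place of $K.$ Let $u\mapsto U$ be the extension in Lemma \ref{extension lemma} for a ball containing the supports of all $u\in E.$ The conditions
$$\int_{B_i}(\partial^\alpha U)w=0\quad\mbox{for all $i$ and all }|\alpha|<m$$
are linear in $u,$ and there are at most $C_Kn$ of them. If $\dim E$ exceeds this number, then some $0\neq u\in E$ satisfies them. By the Leibniz rule, repeated use of \eqref{poincare}, and the bounded overlap of the $B_i,$
$$\sum_j\E(\phi_jU)\leq C\E(U)+C_K\sum_i\sum_{k<m}r_i^{2(k-m)}\int_{B_i}|\nabla^kU|^2w\leq C_K\E(U).$$
The sum over $j$ is finite, as $U$ has compact support in $\R^D\setminus X.$ By \eqref{stable} and Lemma \ref{extension lemma},
$$\Lambda\langle V,|u|^2\rangle=\sum_j\Lambda\langle V,|\phi_ju|^2\rangle\leq\sum_j[\phi_ju]^2\leq C'_K[u]^2,$$
where $C_K'$ does not depend on $\Lambda.$ For $\Lambda=\max\{1,C_K'\},$ this contradicts \eqref{negative}.
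\end{proof}

\begin{proof}[Proof of Theorem \ref{bound state thm}] For the lower bounds, take the span of test functions in disjoint binding annuli. In (i), use Scholium \ref{disjoint fact}. In (ii), the energy is additive on this span. The upper bound in (i) is Proposition \ref{dilate prop} with $K=1.$

For the upper bound in (ii), write $h[u]=\|(\nabla-i\mathbf{a})u\|_2^2.$ Repeat the preceding proof with $K=1,$ $\Lambda=1+\epsilon$ and $U=u.$ The removal of $X$ is again possible, since $h[\eta u]\to0.$ The IMS formula gives
\begin{equation}\label{ims}
(1+\epsilon)\langle V,|u|^2\rangle\leq\sum_jh[\phi_ju]\leq h[u]+C\sum_ir_i^{-2}\int_{B_i}|u|^2.
\end{equation}
Let $H_i$ and $H_i^0$ be the Neumann Laplacians on $B_i$ with and without the magnetic potential. The diamagnetic inequality $|e^{-tH_i}v|\leq e^{-tH_i^0}|v|$ (see \cite{HS}) implies the same inequality for Hilbert--Schmidt norms. Hence, for $\lambda\geq1,$ the number of eigenvalues of $H_i$ below $\lambda r_i^{-2}$ is at most
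$$e\,{\rm Tr}\big(e^{-r_i^2H_i/\lambda}\big)\leq e\,{\rm Tr}\big(e^{-r_i^2H^0_i/\lambda}\big)\leq C\lambda^{\frac d2}.$$
Require $u|_{B_i}$ to be orthogonal to the corresponding eigenfunctions, for every $i.$ These are at most $C\lambda^{\frac d2}n$ conditions, and under them the last term in \eqref{ims} is at most $C\lambda^{-1}h[u].$ For $\lambda=C/\epsilon,$ we obtain $\langle V,|u|^2\rangle\leq h[u].$ This bounds $\dim E$ as required.
\end{proof}

\section{Estimates on a single annulus}

In this section, we fix a distribution $f,$ a positive Borel measure $\omega,$ and a non-negative sequence $(\varepsilon_k)_{k\geq0}$ with $S=\sum_k\varepsilon_k<\infty.$ We say that $f$ is \emph{controlled} on a Borel set $G$ if $\omega(G)<1$ and, for every $k\geq0,$
$$\tau_f(A,K)\leq\varepsilon_k\quad\mbox{whenever}\quad K\geq2,\quad5KA\subset G,\quad\omega(5KA)<8^{-k}.$$
This property passes to subsets of $G.$

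\subsection{The function $u$ is supported in a ball}

Denote by $\ell(Q)$ the side of a dyadic cube $Q,$ and by $3Q$ the concentric cube of side $3\ell(Q).$ A \emph{$Q$-atom} is a function $a\in C_c^\infty(3Q)$ such that $|\nabla^ka|\leq\ell(Q)^{s-\frac d2-k}$ for $0\leq k\leq m+1.$

\begin{fact}\label{atom fact} For finite sums of $Q$-atoms $a_Q,$ we have $[\sum_Qc_Qa_Q]^2\leq C\sum_Q|c_Q|^2.$
\end{fact}
\begin{proof} Let $g_j$ be the part of the sum with $\ell(Q)=2^{-j},$ and let $t_j=2^{-j}|\xi|.$ Then
$$|\xi|^{2s}\Big|\sum_j\hat g_j\Big|^2\leq\sum_j\frac{t_j^{2s}}{1+t_j^{2m+2}}\cdot\sum_j4^{js}(1+t_j^{2m+2})|\hat g_j|^2.$$
The first factor is bounded. The integral of the second is at most $C\sum_Q|c_Q|^2,$ because the cubes $3Q$ of a given size have bounded overlap.
\end{proof}

\begin{lem}\label{ball lemma} Let $B$ be a ball and let $C_0=30\sqrt d.$ If $f$ is controlled on $C_0B,$ then
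$$|\langle f,|u|^2\rangle|\leq CS[u]^2,\quad u\in C_c^\infty(B).$$
\end{lem}
\begin{proof} Under dilations, $\tau_f$ and $\langle f,|u|^2\rangle/[u]^2$ scale in the same way. So we may assume that $B=\mathbb{B}^d.$ Let $\mathcal{D}$ be the set of dyadic cubes of side at most $1$ in $[-4,4)^d.$ For $Q\in\mathcal{D}$ and a non-negative sequence $b$ on $\mathcal{D},$ set
$$\sigma(Q)=\sup\{|\langle f,a\rangle|^2:\ a\mbox{ is a $Q$-atom}\},\quad (Hb)(Q)=\sum_{Q\subset I\in\mathcal{D}}\ell(I)^{s-\frac d2}b_I.$$

{\bf Step 1: reduction to the tree.} Let $u=\sum_{j\geq0}u_j$ be an inhomogeneous Littlewood--Paley decomposition, with $\hat u_j$ supported in $\{|\xi|\leq2^{j+1}\}.$ For $\ell(Q)=2^{-j},$ set
$$b_Q=\max_{k\leq m+1}\ell(Q)^{k+\frac d2-s}\sup_{3Q}|\nabla^ku_j|.$$
The Sobolev embedding on $3Q$ and the inequalities of Bernstein and Friedrichs give
$$\sum_Qb_Q^2\leq C\sum_j4^{js}\|u_j\|_2^2\leq C[u]^2.$$
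We have $|u|^2=\sum_jp_j$ in the Schwartz space, where
$$p_j=u_j\sum_{i\leq j}\bar u_i+\bar u_j\sum_{i<j}u_i.$$
Since $Q\subset I$ implies $3Q\subset3I,$ the Leibniz rule shows that
$$|\nabla^kp_j|\leq C\ell(Q)^{s-\frac d2-k}\,b_Q\,(Hb)(Q)\quad\mbox{on }3Q,\quad \ell(Q)=2^{-j},\quad k\leq m+1.$$
Multiply the series by a fixed function in $C_c^\infty(2B)$ which equals $1$ on $B.$ Then split its $j$-th term by a smooth partition of unity subordinate to the cubes $3Q$ with $\ell(Q)=2^{-j}.$ Only cubes from $\mathcal{D}$ contribute, and each piece is $Cb_Q(Hb)(Q)$ times a $Q$-atom. Therefore,
$$|\langle f,|u|^2\rangle|\leq C\sum_{Q\in\mathcal{D}}\sigma(Q)^{\frac12}b_Q(Hb)(Q)\leq C\|b\|_2\|Hb\|_{l_2(\sigma)}.$$
It remains to prove that $\|Hb\|_{l_2(\sigma)}\leq CS\|b\|_2.$

{\bf Step 2: one cube.} Let $B_Q\supset3Q$ be the ball of radius $2\sqrt d\,\ell(Q)$ concentric with $Q,$ and let $\hat Q=11B_Q.$ Then $\hat Q\subset\hat I\subset C_0B$ whenever $Q\subset I\in\mathcal{D}.$ By Scholium \ref{atom fact} and duality,
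$$\sum_{Q'\subset Q}\sigma(Q')\leq C\|f\|_{B_Q}^2.$$
For $Q\subset I,$ take $K=2\ell(I)/\ell(Q).$ Then $5KB_Q\subset\hat I,$ and the factor $\kappa$ in $\tau_f(B_Q,K)$ is comparable to $\sum_{Q\subset I'\subset I}\ell(I')^{2s-d}.$ Hence,
\begin{equation}\label{one cube}
\sum_{Q\subset I'\subset I}\ell(I')^{2s-d}\cdot\sum_{Q'\subset Q}\sigma(Q')\leq C\varepsilon_k^2\quad\mbox{if}\quad\omega(\hat I)<8^{-k}.
\end{equation}

{\bf Step 3: trees of bounded width.} For $k\geq0,$ let
$$\mathcal{D}_k=\{I\in\mathcal{D}:\ 8^{-k-1}\leq\omega(\hat I)<8^{-k}\}.$$
Let $H_k$ be the part of the sum defining $H$ in which $I\in\mathcal{D}_k.$ If $\omega(\hat I)=0,$ then $\sigma$ vanishes on all subcubes of $I,$ by \eqref{one cube}. Thus $Hb=\sum_kH_kb$ on the support of $\sigma.$

Fix $k$ and a maximal cube $I_0\in\mathcal{D}_k.$ If $I\in\mathcal{D}_k$ lies in $I_0,$ then all intermediate cubes belong to $\mathcal{D}_k.$ Say that such an $I$ has depth $h$ if $\ell(I)=2^{-h}\ell(I_0).$ There are at most $C$ cubes of each depth. Indeed, the corresponding balls $\hat I\subset\hat I_0$ have bounded overlap, and each has measure at least $\frac18\omega(\hat I_0).$

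For a dyadic cube $Q\subset I_0,$ let $h(Q)$ be the depth of the smallest cube in $\mathcal{D}_k$ containing it. Let $x_h$ be the maximum of $b_I$ over the cubes of depth $h$ (zero if there are none). Set
$$\rho_h=(2^{-h}\ell(I_0))^{2s-d},\quad\nu_h=\sum_{h(Q)=h}\sigma(Q).$$
Every $Q$ with $h(Q)\geq h$ lies in one of the at most $C$ cubes of depth $h.$ So \eqref{one cube} gives $\sum_{i\leq h}\rho_i\cdot\sum_{i\geq h}\nu_i\leq C\varepsilon_k^2.$ Also, $(H_kb)(Q)\leq\sum_{i\leq h(Q)}\rho_i^{\frac12}x_i.$ By \eqref{hardy},
$$\sum_{Q\subset I_0}\sigma(Q)(H_kb)(Q)^2\leq C\varepsilon_k^2\sum_hx_h^2\leq C\varepsilon_k^2\sum_{I\subset I_0}b_I^2.$$
The maximal cubes are disjoint, so $\|H_kb\|_{l_2(\sigma)}\leq C\varepsilon_k\|b\|_2.$ Summation over $k$ completes the proof.
\end{proof}

\subsection{The function $u$ is supported in an annulus}

\begin{lem}\label{annulus lemma} Let $A$ be an annulus and let $C_1=\max\{C_0,15e^{10}\}.$ If $f$ is controlled on $C_1A,$ then
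$$|\langle f,|u|^2\rangle|\leq CS[u]^2,\quad u\in C_c^\infty(A).$$
\end{lem}
\begin{proof} By Lemma \ref{ball lemma}, we may assume that $A=\{r\leq|x|<R\}$ with $r>0.$ We let $f$ act on functions on $\R^D$ through their restrictions to $\R^d.$ By Lemma \ref{extension lemma}, it suffices to prove that $|\langle f,|U|^2\rangle|\leq CS\E(U)$ for $U\in C_c^\infty(3A^*).$ Set
$$E_k(U)=\int_{\R^D}|\nabla^kU|^2|z|^{2k-2m}w,\quad0\leq k\leq m.$$

Take a Whitney partition $\sum_i\zeta_i^2=1$ on $\R^D\setminus\{0\}.$ Here the $\zeta_i$ are supported in balls $B(z_i,\frac{|z_i|}{2C_0+2})$ of bounded overlap, and $|\nabla^k\zeta_i|\leq C|z|^{-k}$ for $k\leq m.$ If the intersection $B$ of such a ball with $\R^d$ meets $3A,$ then $C_0B\subset9A.$ Lemmas \ref{ball lemma} and \ref{extension lemma}(i) give
\begin{equation}\label{whitney}
|\langle f,|U|^2\rangle|\leq CS\sum_i\E(\zeta_iU)\leq CS\sum_{k=0}^mE_k(U).
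\end{equation}
By \eqref{polar} and Hardy's inequality on rays, $E_k\leq CE_{k+1}$ whenever $d-2s+2k>0.$ As $E_m=\E,$ this proves the lemma for $s<\frac d2.$

Let now $s=\frac d2.$ Write $z=e^t\theta$ and let $\tilde\nabla$ be the covariant derivative on the cylinder $\R\times\mathbb{S}^{D-1}.$ Hardy's inequality still applies for $k\geq1,$ so
$$\E(U)\approx\sum_{k=1}^mE_k(U)\approx\|U\|_*^2:=\sum_{k=1}^m\iint|\tilde\nabla^kU|^2dtd\theta.$$
Write $U=g+U_1,$ where $g=g(t)$ is the spherical mean of $U.$ Then $\|g\|_*+\|U_1\|_*\leq C\|U\|_*$ and
$$|U|^2=|U_1|^2+\bar gU+g\bar U_1.$$
The Poincar\'e inequality on the sphere gives $E_0(U_1)\leq C\|U\|_*^2.$ So the first term is handled by \eqref{whitney}. Let $J=(\log\frac r3,\log3R).$ It remains to prove that
\begin{equation}\label{radial}
|\langle f,gY\rangle|\leq C\varepsilon_0\|g\|_*\|Y\|_*
\end{equation}
for smooth $g=g(t)$ and $Y=Y(t,\theta)$ vanishing for $t\notin J.$

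Let $J'$ be the interval $J$ enlarged by $10$ on each side, and let $p(t)={\rm dist}(t,\R\setminus J').$ Take a Whitney partition $\sum_i\xi_i^2=1$ on $J.$ Here the $\xi_i$ are supported in intervals $J_i$ of bounded overlap, with centres $t_i\in J$ and lengths $L_i=\frac12p(t_i)\geq5,$ and $|\xi_i^{(k)}|\leq C/L_i$ for $1\leq k\leq m.$ Set $g_i=\xi_ig$ and $Y_i=\xi_iY.$ By Hardy's inequality on $J',$
$$\sum_i\|Y_i\|_*^2\leq C\|Y\|_*^2+C\iint\frac{|Y|^2}{p(t)^2}dtd\theta\leq C\|Y\|_*^2,$$
and the same holds for $g.$

Next, we claim that $\|g_iY_i\|_*\leq CL_i^{\frac12}\|g_i\|_*\|Y_i\|_*.$ The Leibniz rule produces terms $g_i^{(k)}\tilde\nabla^lY_i$ with $1\leq k+l\leq m.$ They are estimated, for $l\geq1$ and $l=0$ respectively, by means of
$$\sup_t|g_i^{(k)}(t)|\leq L_i^{\frac12}\|g_i^{(k+1)}\|_{L_2(\R)},\quad\sup_t\|Y_i(t,\cdot)\|_{L_2(\mathbb{S}^{D-1})}\leq L_i^{\frac12}\|\partial_tY_i\|_2.$$

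Finally, let $A_i$ be the annulus given by $\log|x|\in J_i,$ and let $K_i=e^{L_i}.$ We have $\log|x|\in J'$ on $K_iA_i,$ so $5K_iA_i\subset C_1A.$ The control condition with $k=0$ gives $L_i^{\frac12}\|f\|_{A_i}\leq\varepsilon_0.$ Therefore,
$$|\langle f,gY\rangle|\leq C\sum_i\|f\|_{A_i}\|g_iY_i\|_*\leq C\varepsilon_0\sum_i\|g_i\|_*\|Y_i\|_*,$$
and \eqref{radial} follows from the Cauchy--Schwarz inequality.
\end{proof}

\section{Proof of Theorems \ref{critical thm} and \ref{singular thm}}

\subsection{The estimate from below}

\begin{proof}[Proof of Theorem \ref{singular thm}{\rm (i)}] Let $0<t<\beta_f(n).$ Choose pairs $(A_j,K_j),$ $1\leq j\leq n,$ as in the definition of $\beta_f(n),$ with $\tau_f(A_j,K_j)>t.$ Let $a_j,r_j,R_j$ be the centre and radii of $A_j,$ and set
$$u_j=\kappa(R_j,K_j)^{\frac12}\big(\eta_{R_j,K_j}-\eta_{r_j/K_j,K_j}\big)(\cdot-a_j).$$
The second term is omitted if $r_j=0.$ Then $u_j\in C_c^\infty(K_jA_j)$ equals $\kappa(R_j,K_j)^{\frac12}$ on $A_j.$ Since $\kappa$ does not increase in its first variable, $[u_j]\leq C.$ Choose $v_j\in C_c^\infty(A_j)$ with $[v_j]\leq1$ and $\langle f,u_j\bar v_j\rangle>t.$

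Define $S_1,S_2:\mathbb{C}^n\to L_2(\R^d)$ by $S_1e_j=(1-\Delta)^{\frac s2}u_j$ and $S_2e_j=(1-\Delta)^{\frac s2}v_j.$ Their norms are at most $C,$ by Scholium \ref{disjoint fact} and Friedrichs' inequality. The matrix $S_2^*T_fS_1$ is diagonal, with entries greater than $t.$ Hence, $t\leq C\mu(n-1,T_f).$
\end{proof}

\subsection{The estimate from above}

\begin{proof}[Proof of Theorem \ref{singular thm}{\rm (ii)}] Since $\beta_{\Re f},\beta_{\Im f}\leq\beta_f,$ we may assume that $f$ is real. As $\beta_f(1)<\infty,$ we have $f\in W^{-s,2}_{\rm loc}.$ Fix $n\geq1$ and set $\varepsilon_k=\beta_f(2^kn)$ and $S=\sum_k\varepsilon_k.$

Consider the annuli $KA$ of outer radius at most $1$ for which $\tau_f(A,K)>\varepsilon_k.$ At most $2^kn-1$ of them can be pairwise disjoint. Theorem \ref{piercing thm} gives a set $X_k$ with $|X_k|\leq2(2^kn-1)$ which meets all the corresponding annuli $5KA.$ Set
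$$\omega=\sum_{k\geq0}8^{-k}\sum_{x\in X_k}\delta_x,\quad\mbox{so that}\quad\omega(\R^d)\leq\frac83n-\frac{16}7<3n-2.$$
A set of measure less than $8^{-k}$ misses $X_k.$ Hence, $f$ is controlled on every annulus $G$ of outer radius at most $1$ with $\omega(G)<1.$

We claim that, for an annulus $A$ of any size,
\begin{equation}\label{any size}
|\langle f,|u|^2\rangle|\leq CS\|u\|_{W^{s,2}}^2\quad\mbox{if}\quad u\in C_c^\infty(A),\quad\omega(C_1A)<1.
\end{equation}
Take a smooth partition $\sum_i\zeta_i^2=1$ by lattice translates of one function, supported in balls $B_i$ of radius $\rho=(C_1(2C_1+1))^{-1}.$ We have $\sum_i\|\zeta_iu\|^2_{W^{s,2}}\leq C\|u\|^2_{W^{s,2}},$ by the Leibniz rule and interpolation. Let $a$ be the centre of $A$ and suppose that $B_i$ meets $A.$ If the centre of $B_i$ is within $2C_1\rho$ of $a,$ set $A_i=A\cap B(a,C_1^{-1}).$ Otherwise, set $A_i=B_i$ and note that $C_1B_i\subset3A.$ In both cases, $\zeta_iu\in C_c^\infty(A_i),$ and $C_1A_i\subset C_1A$ has outer radius at most $1.$ Applying Lemma \ref{annulus lemma} to each $\zeta_iu,$ we obtain \eqref{any size}.

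Now apply Proposition \ref{dilate prop} with $K=C_1$ to the potentials $V_\pm=\pm\lambda^{-1}f-1.$ By \eqref{any size}, there is a constant $C_2$ such that, for $\lambda>C_2S,$ every annulus binding for $\Lambda V_\pm$ satisfies $\omega(C_1A)\geq1.$ Hence,
$$N(V_\pm)\leq CP_{C_1}(\Lambda V_\pm)\leq3C(n-1).$$
Note that $[u]^2+\|u\|_2^2\leq2\|u\|_{W^{s,2}}^2.$ The case $n=1$ therefore shows that $T_f$ is bounded. For general $n,$ the variational principle shows that the spectral projection of $|T_f|$ on $(2\lambda,\infty)$ has rank at most $6C(n-1).$ This is the required estimate. Since $S\to0$ as $n\to\infty,$ the operator $T_f$ is compact.
\end{proof}

For $s<\frac d2,$ this proof uses $\tau_f(A,K)$ only when $A$ is a ball, and $\tau_f(A,K)\leq C\tau_f(A,2).$ So in that range one may define $\beta_f$ using only balls and $K=2.$

\begin{proof}[End of the proof of Theorems \ref{critical thm} and \ref{singular thm}] The sequence $\beta_f$ is non-increasing. Hence, the $l_{p,q}$ quasi-norm of $(\beta_f(2^kn))_{n\geq1}$ is at most $c_{p,q}2^{-\frac kp}\|\beta_f\|_{l_{p,q}}.$ These bounds can be summed over $k,$ since some positive power of an equivalent quasi-norm is subadditive. Thus (i) and (ii) give $\|T_f\|_{p,q}\approx\|\beta_f\|_{l_{p,q}}.$ Theorem \ref{critical thm} is the case $s=\frac d2,$ $p=1,$ $q=\infty.$
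\end{proof}

\begin{proof}[Proof of Corollary \ref{coupling cor}] Suppose that $S=\sum_k\dot\beta_V(2^kn)$ is finite. Construct $\omega$ as above, with no restriction on the radii. Then $V$ is controlled on every annulus of measure less than $1.$ Lemma \ref{annulus lemma} and Proposition \ref{dilate prop} give $N(\pm\alpha V)\leq C(n-1)$ whenever $C\alpha S<1.$ This proves sufficiency.

Conversely, let $\dot\beta_V(n)>t$ and take $u_j,v_j$ as in the proof of Theorem \ref{singular thm}(i), with $v_j$ real. We have
$$\langle V,(u_j+v_j)^2\rangle-\langle V,(u_j-v_j)^2\rangle>4t,\quad[u_j\pm v_j]\leq C.$$
So, for $\alpha=C/t,$ each $K_jA_j$ is binding for $\frac\alpha2V$ or for $-\frac\alpha2V.$ By Theorem \ref{bound state thm}, $N(\alpha V)+N(-\alpha V)\geq n.$ This proves necessity.
\end{proof}

\section{Proof of Theorem \ref{weyl thm}}

In this section, $s=\frac d2$ and $J=(1-\Delta)^{-\frac d4}.$ We use the classical Weyl law. If $g$ is bounded and compactly supported, then
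\begin{equation}\label{classical weyl}
n\mu(n,T_g)\to\varpi\|g\|_1\quad\mbox{and, for real $g,$}\quad n\mu(n,(T_g)_\pm)\to\varpi\|g_\pm\|_1.
\end{equation}
For smooth $g,$ this is due to Birman and Solomyak \cite{BS}, and it extends to bounded $g$ by \eqref{sz} (see also \cite{Roz,Ponge}). It implies that $\varphi(T_g)=\varpi\int g$ for every continuous normalised trace $\varphi.$

\subsection{Sufficiency}

Assume (ii). The function $g=f-f^{(M)}$ is bounded and compactly supported, so $\beta_{f^{(M)}}(1)<\infty.$ By Theorem \ref{singular thm}(ii), $T_f-T_g$ lies in $\mathcal{L}_{1,\infty}$ for large $M,$ and
$$\limsup_{n\to\infty}n\mu(n,T_f-T_g)\leq C\limsup_{n\to\infty}n\beta_{f^{(M)}}(n)\to0,\quad M\to\infty.$$
Hence, both limits in \eqref{classical weyl} pass from $g$ to $f,$ by the inequalities for singular values and eigenvalues of a sum. A continuous trace vanishes on operators of finite rank, and so satisfies $|\varphi(T)|\leq c_\varphi\limsup_nn\mu(n,T).$ Thus the trace formula passes to $f$ as well.

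\subsection{Necessity}

Assume (i). For $0<\epsilon<1,$ let $\Pi=\Pi_{n,\epsilon}$ be the Fourier projection onto $\{\epsilon n\leq|\xi|^d\leq n/\epsilon\}.$ Call a family of operators $Y=Y_{n,\epsilon}$ \emph{negligible} if
$$\lim_{\epsilon\to0}\limsup_{n\to\infty}n\mu(tn,Y)=0\quad\mbox{for every }t>0.$$
This property is preserved by sums, adjoints and multiplication by contractions.

{\bf Step 1.} If $g$ is bounded and supported in a ball $B,$ then $T_g-\Pi T_g\Pi$ is negligible. Indeed, split $1-\Pi=\Pi'+\Pi''$ into low and high frequencies. We have
$$\|J\Pi''\|_\infty\leq(\epsilon/n)^{\frac12},\quad\|M_{\chi_B}J\Pi'\|_1\leq c_B(1+\epsilon n)^{\frac12}.$$
The second bound is an instance of $\|M_ab(\nabla)\|_1\leq C\|a\|_{l_1(L_2)}\|b\|_{l_1(L_2)}$ (Theorem 4.5 in \cite{Simon}). By \eqref{classical weyl}, $JM_g\in\mathcal{L}_{2,\infty}.$ Since $T_g(1-\Pi)=JM_g\cdot M_{\chi_B}J(1-\Pi),$ it follows that
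$$\limsup_{n\to\infty}n\mu(2tn,T_g(1-\Pi))\leq c_{g,t}\,\epsilon^{\frac12}.$$
The same applies to $T_g^*=T_{\bar g}.$

{\bf Step 2.} For $h\in L_1(\R^d),$ a factorisation into two Hilbert--Schmidt operators gives $\|\Pi T_h\Pi\|_1\leq C\|h\|_1\log\frac1\epsilon.$ Approximate $h$ in $L_1$ by bounded compactly supported functions and use \eqref{classical weyl}. For all fixed $\epsilon$ and $t,$ we obtain
\begin{equation}\label{band}
\limsup_{n\to\infty}n\mu(2tn,\Pi T_h\Pi)\leq\varpi\|h\|_1/t.
\end{equation}
Now let $h=f^{(M)}$ and $g=f-h,$ so that $T_g=\Pi T_f\Pi-\Pi T_h\Pi+(T_g-\Pi T_g\Pi).$ For $t,t'>0,$ it follows that
$$\liminf_{\epsilon\to0}\liminf_{n\to\infty}n\mu(tn,\Pi T_f\Pi)\geq\frac{\varpi\|g\|_1}{t+3t'}-\frac{\varpi\|h\|_1}{t'}.$$
Letting $M\to\infty$ and then $t'\to0,$ we see that the left hand side is at least $\varpi\|f\|_1/t.$

{\bf Step 3.} Let $\psi(x)=\frac x{1+x}$ and set
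$$Y=n^2T_fT_f^*,\quad Z=n^2T_f\Pi T_f^*,\quad W=\psi(Y)-\psi(Z)=(1+Z)^{-1}-(1+Y)^{-1}.$$
Since $0\leq Z\leq Y,$ we have $W\geq0.$ Moreover,
$$\frac1n{\rm Tr}(W)=\int_0^\infty\psi(\mu(tn,Y))dt-\int_0^\infty\psi(\mu(tn,Z))dt.$$
By (i) and dominated convergence, the first integral tends to $\int_0^\infty\psi(\varpi^2\|f\|_1^2t^{-2})dt.$ We have $\mu(Z)\geq n^2\mu(\Pi T_f\Pi)^2.$ By Step 2 and Fatou's lemma, the iterated lower limit of the second integral is at least the same number. Hence, $\lim_{\epsilon\to0}\limsup_n\frac1n{\rm Tr}(W)=0.$ As $Y-Z=(1+Z)W(1+Y),$
$$n^2\mu(3tn,T_f(1-\Pi))^2=\mu(3tn,Y-Z)\leq(1+\mu(tn,Y))^2\,\frac{{\rm Tr}(W)}{tn}.$$
So $T_f(1-\Pi)$ is negligible. The same holds for $\bar f,$ and therefore $T_f-\Pi T_f\Pi$ is negligible.

By Step 1, $T_h-\Pi T_h\Pi$ is then negligible for $h=f^{(M)}.$ Now \eqref{band} gives
$$\limsup_{n\to\infty}n\mu(3n,T_{f^{(M)}})\leq\varpi\|f^{(M)}\|_1\to0,\quad M\to\infty.$$
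Condition (ii) follows from Theorem \ref{singular thm}(i). \qed

\appendix

\section{Derivation of \eqref{cwikel} and \eqref{sz}}\label{classical section}

Let $(A_j,K_j)$ be a family as in the definition of $\beta_f.$ If $s<\frac d2,$ the inequalities of Sobolev and H\"older give $\tau_f(A_j,K_j)\leq C\|f\chi_{A_j}\|_{\frac d{2s}}.$ Thus $\beta_f(n)\leq Cn^{-\frac{2s}d}\|f\|_{\frac d{2s}},$ which yields \eqref{cwikel}.

Let $s=\frac d2,$ and let $v_j\in C_c^\infty(A_j)$ satisfy $[v_j]\leq1.$ By Trudinger's inequality (see Section 2 in \cite{SZ}) and scaling, there is $c=c(d)\in(0,d]$ such that $\int_{A_j}e^{c|v_j|^2}\leq CR_j^d.$ For $g_j=c(\log K_j+|v_j|^2),$ this gives
$$\int_{A_j}e^{g_j}\leq C(K_jR_j)^d\leq C\,{\rm Vol}(K_jA_j).$$
The weight $\rho(x)=(1+|x|)^{-d-1}$ is comparable to a constant on each of the disjoint sets $K_jA_j.$ So $\sum_j\int_{A_j}\rho e^{g_j}\leq C.$ By Young's inequality,
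$$c(\log K_j)^{\frac12}|fv_j|\leq|f|g_j\leq|f|\log_+(|f|/\rho)+\rho e^{g_j}.$$
Integrating, summing and taking the supremum over the $v_j,$ we obtain
$$\sum_j\tau_f(A_j,K_j)\leq C\Big(1+\int|f|\log(e+|f|)+\int|f(x)|\log(1+|x|)dx\Big).$$
By homogeneity, Theorem \ref{critical thm} now yields \eqref{sz}.

\section{The modulus of $f$ does not determine the answer}\label{sign section}

Let $s=\frac d2.$ Since $W^{\frac d2,2}\not\subset L_\infty,$ there are functions $0\leq F\in L_1(\R^d)$ for which $T_F$ is unbounded. The following proposition applies to them too.

\begin{prop} For every $0\leq F\in L_1(\R^d),$ there is a real function $f$ such that $|f|=F$ and $\|T_f\|_{1,\infty}\leq c_d\|F\|_1.$
\end{prop}
\begin{proof} Suppose first that $F\neq0$ is bounded and compactly supported. Let $e_N(x)={\rm sgn}(\sin Nx_1)$ and $Y=M_{F^{1/2}}(1-\Delta)^{-\frac d4}.$ The operator $Y$ is compact, and $M_{e_N}\to0$ weakly. So $T_{e_NF}=Y^*M_{e_N}Y\to0$ in the operator norm. By \eqref{classical weyl}, there is $n_0$ independent of $N$ such that
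$$\mu(2n,T_{e_NF})\leq\mu(n,Y)^2=\mu(n,T_F)\leq\frac{2\varpi\|F\|_1}{n+1},\quad n\geq n_0.$$
Hence, $\|T_{e_NF}\|_{1,\infty}\leq4\varpi\|F\|_1$ for large $N.$

In general, write $F=\sum_{k\geq0}F_k,$ where the $F_k$ are bounded, compactly supported, carried by disjoint sets, and satisfy $\|F_k\|_1\leq8^{-k}\|F\|_1.$ Choose $f_k$ for $F_k$ as above and set $f=\sum_kf_k.$ By the quasi-triangle inequality,
$$\|T_f\|_{1,\infty}\leq\sum_{k\geq0}2^{k+1}\|T_{f_k}\|_{1,\infty}\leq c_d\|F\|_1.$$
\end{proof}

\end{document}
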